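\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Xs}{\mathfrak{X}}
\newcommand{\es}{\mathcal{B}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\proj}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\hypo}{hypo}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Eternal solutions of the KPZ fixed point: a short proof]{A short proof of the classification of eternal solutions of the KPZ fixed point}
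\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhattacharjee, Busani and Sorensen proved that max-plus convolution with the Busemann process is a homeomorphism from a space of upper semicontinuous weights onto the space of eternal solutions of the KPZ fixed point. We give a short proof of the full theorem. Along a backward Busemann geodesic, the difference between an eternal solution and the corresponding Busemann function decreases to its infimum over the plane. This yields the representation. Applied to a second Busemann function, it shows that a weight can be estimated from the value of the solution at a single point, which yields both uniqueness and continuity of the inverse. The proof uses neither competition interfaces nor a partition of the plane into colored regions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

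\subsection{The KPZ fixed point and the directed landscape}
The KPZ fixed point \cite{MQR} is the scaling limit of height functions in the Kardar--Parisi--Zhang universality class, and the directed landscape \cite{DOV} is the random environment that drives it. For space-time points $p,q\in\R^2$, write $p\prec q$ when the time coordinate of $p$ is smaller than that of $q$. The directed landscape is a random continuous real function $\Ll(p;q)$ of such pairs. Started from a profile $f$ at time $s$, the KPZ fixed point at time $t>s$ is $x\mapsto\sup_y[f(y)+\Ll(y,s;x,t)]$; see \cite{NQR}. This paper concerns the solutions that exist for all times.

\subsection{Eternal solutions and their classification}

\begin{definition}\label{def:eternal}
A function $b:\R^2\to[-\infty,\infty)$ is an \textbf{eternal solution} if
\begin{equation}\label{eq:eternal}
b(x,t)=\sup_{y\in\R}\,[b(y,s)+\Ll(y,s;x,t)]\qquad\text{for all }x\in\R\text{ and }s<t.
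\end{equation}
\end{definition}

An eternal solution that equals $-\infty$ at one point equals $-\infty$ at all earlier times, and hence everywhere. All other eternal solutions are called \textbf{finite}. Let $\es$ be the set of all eternal solutions. It carries the metrizable topology of locally uniform convergence, where $[-\infty,\infty)$ has the metric $|\arctan u-\arctan v|$.

The basic examples are the Busemann functions \cite{RV,BSS}. There is one for each direction $\eta\in\R$, except that each $\eta$ in a random countable dense set $\Xi$ has two. They are therefore indexed by the set of \textbf{colors}
\[
\Xs=(\R\setminus\Xi)\cup\{\eta^-,\eta^+:\eta\in\Xi\}.
\]
Let $\proj:\Xs\to\R$ be the map that forgets the sign, and put $|\xi|=|\proj(\xi)|$. Order the colors by direction, with $\eta^-<\eta^+$, and give $\Xs$ the order topology. Thus small neighborhoods of $\eta^-$ extend only to the left and those of $\eta^+$ only to the right. The space $\Xs$ is metrizable and the sets $\{|\xi|\le r\}$ are compact (Lemma \ref{lem:X}). We write $W^\xi(p)$ for the Busemann function $W^\xi(0,0;p)$, which vanishes at the origin.

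Let $\Phi$ be the set of upper semicontinuous functions $\varphi:\Xs\to[-\infty,\infty)$ such that $\varphi(\xi)/|\xi|^2\to-\infty$ as $|\xi|\to\infty$. As in \cite[Definition 6.1]{BBS}, convergence in $\Phi$ means that this decay is uniform and that the hypographs converge in the Painlev\'e--Kuratowski sense. Written out (see Lemma \ref{lem:hypo}), $\varphi_n\to\varphi$ means the following.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For each $R>0$ there are $r,N$ such that $\varphi_n(\xi)\le-R|\xi|^2$ whenever $|\xi|>r$ and $n\ge N$.
\item\label{C2} If $n_k\uparrow\infty$ and $\xi_k\to\xi$, then $\limsup_k\varphi_{n_k}(\xi_k)\le\varphi(\xi)$.
\item\label{C3} If $U$ is an open neighborhood of $\xi$ and $c<\varphi(\xi)$ is real, then $\sup_U\varphi_n>c$ for all large $n$.
\end{enumerate}
A subset of $\Phi$ is closed when it contains the limits of its convergent sequences. For $\varphi:\Xs\to[-\infty,\infty)$ and $b\in\es$, define
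\[
(W\star\varphi)(p)=\sup_{\xi\in\Xs}\,[\varphi(\xi)+W^\xi(p)],\qquad
b^*(\xi)=\inf_{p\in\R^2}\,[b(p)-W^\xi(p)].
\]
The following is the main theorem of Bhattacharjee, Busani and Sorensen \cite[Theorem 1.4]{BBS}.

\begin{theorem}\label{thm:main}
Almost surely, $\Hh[\varphi]:=W\star\varphi$ defines a homeomorphism from $\Phi$ onto $\es$. Its inverse is $\Hh^{-1}[b]=b^*$, and $\Hh[\varphi_1\vee\varphi_2]=\Hh[\varphi_1]\vee\Hh[\varphi_2]$ for all $\varphi_1,\varphi_2\in\Phi$.
\end{theorem}

\begin{remark}
Our proof that $\Hh^{-1}$ is continuous uses only pointwise convergence. So a sequence in $\es$ that converges pointwise to an element of $\es$ converges locally uniformly.
\end{remark}

\subsection{Methods, contribution, and earlier work}
The eternal solutions with a given exceptional slope were classified in \cite{BBS25}. That every eternal solution is a max-plus combination of countably many Busemann functions was shown in \cite{BBS} and, concurrently, by Rassoul-Agha and Sweeney \cite{RAS}, who go on to identify the Martin boundary. The October 2026 version of \cite{RAS} also addresses maximality and uniqueness of the decomposition.

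The proof of Theorem \ref{thm:main} in \cite{BBS} is geometric. It colors each point by its leftmost geodesic and shows that the coloring is locally finite, using the absence of geodesic bubbles and the overlap convergence of geodesics. It then builds the weights by summing Busemann increments across the colored intervals. Uniqueness comes from a comparison of competition interfaces and a characterization of the colors that appear. Continuity of the inverse comes from a compactness criterion in $\Phi$.

Here these steps are replaced by two lemmas. Lemma \ref{lem:limit} says that $b-W^\xi$ decreases to $b^*(\xi)$ along every backward geodesic of color $\xi$, and the representation follows at once. Lemma \ref{lem:local} provides a point $p$ at which $W\star\varphi$ is governed by the weights of the colors near $\xi$. The same point works for all $\varphi$ below a given element of $\Phi$, so this one lemma gives both injectivity and continuity of the inverse. The deterministic solutions $w^\xi(x,t)=2\xi x+\xi^2t$ of $\partial_th=\frac14(\partial_xh)^2$ show the mechanism: at the point $(m\xi,-m)$ we have $w^\zeta-w^\xi=-m(\zeta-\xi)^2$, which suppresses every $\zeta\ne\xi$ as $m\to\infty$.

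The ideas behind both lemmas come from deterministic max-plus potential theory. Representations by Busemann functions go back to Contreras \cite{Con} and to Akian, Gaubert and Walsh \cite{AGW}, and $b^*$ corresponds to the largest representing measure of \cite{AGW}. Lemma \ref{lem:limit} is the analogue of Walsh's \cite[Lemma 3.3]{Wal}. The closest precedent for Lemma \ref{lem:local} is the proof of \cite[Lemma 3.5]{Wal}, which moves along an almost-geodesic and treats a neighborhood of its limit separately from the rest of the boundary. Lemmas \ref{lem:bgeo} and \ref{lem:growth} and the continuity of $\Hh$ are shortened forms of arguments in \cite{BBS}; for the first, see also \cite{BBS25,RAS}. Our contribution is the uniform form of Lemma \ref{lem:local} and the resulting proof of the whole theorem.

No result of \cite{BBS25,BBS,RAS} or of max-plus potential theory is assumed. The outside inputs are Propositions \ref{prop:DL}--\ref{prop:geo}, all of which also underlie \cite{BBS}. The deepest is Busani's theorem that every semi-infinite geodesic is a Busemann geodesic \cite{Bus}. It is used once, in Proposition \ref{prop:rep}. We do not treat the other theorems of \cite{BBS}, which describe the colored regions and their shocks.

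\section{Busemann functions and semi-infinite geodesics}\label{sec:prelim}

\subsection{Inputs}
The directed landscape satisfies $\Ll(p;r)\ge\Ll(p;q)+\Ll(q;r)$ for $p\prec q\prec r$. A continuous path $g$, identified with its graph $\{(g(s),s)\}$, is a \textbf{geodesic} if equality holds for all such triples on $g$. A geodesic defined on $(-\infty,t]$ is called \textbf{semi-infinite}, and $(g(t),t)$ is its \textbf{root}. Two semi-infinite geodesics \textbf{coalesce} if they agree at all sufficiently negative times. In \cite{BSS,Bus} geodesics run forward in time. We quote those papers after rotating the plane by $\pi$, which preserves the law of $\Ll$ \cite[Lemma 10.2]{DOV}.

\begin{proposition}[{\cite[Lemma 13.2 and Corollary 10.7]{DOV}}]\label{prop:DL}
Almost surely, any two points $p\prec q$ are joined by a geodesic, and there is a constant $C$ such that, for all $v=(y,s;x,t)$ with $s<t$,
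\[
\Bigl|\Ll(v)+\frac{(x-y)^2}{t-s}\Bigr|\le C(t-s)^{1/3}\log^{4/3}\Bigl(\frac{2(\|v\|+2)}{t-s}\Bigr)\log^{2/3}(\|v\|+2).
\]
\end{proposition}

Throughout, constants may be random and may change from line to line. We need only a weak form of this bound: for fixed $s$ and compact $K\subset\R\times(s,\infty)$, there is $C$ with
\begin{equation}\label{eq:shape}
\Bigl|\Ll(y,s;x,t)+\frac{(x-y)^2}{t-s}\Bigr|\le C+|y|\qquad\text{for all }y\in\R,\ (x,t)\in K.
\end{equation}

\begin{proposition}[{\cite[Theorems 5.1, 5.3 and 5.5]{BSS}}]\label{prop:W}
For each fixed $\eta\in\R$, almost surely $\eta\notin\Xi$, and $x\mapsto W^\eta(x,0)$ is a two-sided Brownian motion with diffusivity $\sqrt2$ and drift $2\eta$. Moreover, almost surely:
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item\label{it:cts} The map $(\xi,p)\mapsto W^\xi(p)$ is continuous on $\Xs\times\R^2$, and each $W^\xi$ is a finite eternal solution with $W^\xi(0,0)=0$.
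\item\label{it:mono} For all $\xi<\zeta$, the function $x\mapsto W^\zeta(x,0)-W^\xi(x,0)$ is nondecreasing and tends to $\pm\infty$ as $x\to\pm\infty$.
\end{enumerate}
\end{proposition}

Continuity in $\xi$ restates the fact that $W^{\eta^-}$ and $W^{\eta^+}$ are the locally uniform one-sided limits of the process at $\eta$. The divergence in \ref{it:mono} is stated in \cite{BSS} for the pairs $\eta^-<\eta^+$. It extends to all pairs by monotonicity, since $\Xi$ is dense.

For a finite eternal solution $b$, equation \eqref{eq:eternal} gives
\begin{equation}\label{eq:defect}
D_b(p;q):=b(q)-b(p)-\Ll(p;q)\ge0\qquad\text{for all }p\prec q.
\end{equation}
A \textbf{$b$-geodesic} is a continuous path on a half-line $(-\infty,t]$ such that $D_b(p;q)=0$ for all $p\prec q$ on the path. Since $\Ll$ is additive along such a path, it is a semi-infinite geodesic. For $b=W^\xi$ we speak of \textbf{$\xi$-geodesics}. These are the Busemann geodesics of \cite[Theorem 5.9 and Definition 5.10]{BSS}.

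\begin{proposition}\label{prop:geo}
Almost surely:
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item\label{it:coal} {\normalfont\cite[Theorem 7.1(i)]{BSS}} For every $\xi\in\Xs$, any two $\xi$-geodesics coalesce.
\item\label{it:all} {\normalfont\cite[Theorem 1.7]{Bus}} Every semi-infinite geodesic is a $\xi$-geodesic for some $\xi\in\Xs$.
\end{enumerate}
\end{proposition}

We work on the event where these three propositions hold and $\Xi\cap\Z=\varnothing$. One more null set is discarded in Lemma \ref{lem:growth}. All other arguments are deterministic.

\subsection{Geodesics of an eternal solution}

\begin{lemma}\label{lem:bgeo}
Every finite eternal solution $b$ is continuous, and every point is the root of a $b$-geodesic.
\end{lemma}

\begin{proof}
Fix $s$ and a compact set $K\subset\R\times(s,\infty)$, and let $T$ exceed all times in $K$. Since $b(y,s)\le b(0,T)-\Ll(y,s;0,T)$, the bound \eqref{eq:shape} gives
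\[
b(y,s)+\Ll(y,s;x,t)\le\frac{y^2}{T-s}-\frac{(x-y)^2}{t-s}+2|y|+C\qquad\text{for }(x,t)\in K.
\]
The right side tends to $-\infty$ as $|y|\to\infty$, uniformly over $K$, while at $y=0$ the left side is bounded on $K$. So the supremum in \eqref{eq:eternal} can be restricted to one compact interval for all $(x,t)\in K$. As $\Ll$ is uniformly continuous on compact sets, $b$ is continuous on $K$. Since $s$ and $K$ were arbitrary, $b$ is continuous on $\R^2$, and therefore the supremum in \eqref{eq:eternal} is always attained.

Given $p_0=(x,t)$, we can thus choose successive points $p_k$ at times $t-k$ with $D_b(p_k;p_{k-1})=0$. Join consecutive points by geodesics. The function $D_b$ is nonnegative and additive along geodesics, so it vanishes on pairs of points in the same piece. Since $0\le D_b(p;r)\le D_b(p;q)+D_b(q;r)$ for all $p\prec q\prec r$, it vanishes on all pairs of points of the path.
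\end{proof}

\section{Decomposition of eternal solutions}\label{sec:rep}

Here and below, ``decreases'' is meant in the weak sense.

\begin{lemma}\label{lem:limit}
Let $b$ be a finite eternal solution, let $\xi\in\Xs$, and let $g$ be a $\xi$-geodesic. Then $(b-W^\xi)(g(s),s)$ decreases to $b^*(\xi)\in[-\infty,\infty)$ as $s\downarrow-\infty$.
\end{lemma}

\begin{proof}
For $p\prec q$ on $g$ we have $W^\xi(q)-W^\xi(p)=\Ll(p;q)$, so
\[
(b-W^\xi)(q)-(b-W^\xi)(p)=D_b(p;q)\ge0.
\]
Hence $b-W^\xi$ decreases along $g$, from its value at the root to some limit $\ell\ge b^*(\xi)$. By Proposition \ref{prop:geo}\ref{it:coal}, all $\xi$-geodesics give the same $\ell$. Every point is the root of one of them, by Lemma \ref{lem:bgeo} applied to $W^\xi$. So $\ell\le b(p)-W^\xi(p)$ for all $p$, that is, $\ell\le b^*(\xi)$.
\end{proof}

\begin{proposition}\label{prop:rep}
Every $b\in\es$ satisfies $b=W\star b^*$.
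\end{proposition}

\begin{proof}
By the definition of $b^*$ we have $W\star b^*\le b$, which settles the case $b\equiv-\infty$. If $b$ is finite and $p\in\R^2$, take a $b$-geodesic $g$ rooted at $p$. By Proposition \ref{prop:geo}\ref{it:all}, $g$ is a $\xi$-geodesic for some $\xi$. Then $b$ and $W^\xi$ have the same increments along $g$, so Lemma \ref{lem:limit} gives $b(p)-W^\xi(p)=b^*(\xi)$. Hence $b(p)\le(W\star b^*)(p)$.
\end{proof}

\section{The decay condition on the weights}\label{sec:growth}

\begin{lemma}\label{lem:growth}
Almost surely, for every $T>0$ and every compact $K\subset\R^2$ there are constants $C_T,C_K>0$ such that, for all $\xi\in\Xs$,
\begin{align}
\bigl|W^\xi(0,T)-T|\xi|^2\bigr|&\le C_T(1+|\xi|),\label{eq:growthT}\\
\sup_{p\in K}W^\xi(p)&\le C_K(1+|\xi|^2).\label{eq:growthK}
\end{align}
\end{lemma}

\begin{proof}
For $n\in\Z$ let $M_n=\sup_y\bigl(|W^n(y,0)-2ny|-|y|\bigr)$. The maximum of a Brownian motion with diffusivity $\sqrt2$ and drift $-1$ is exponential with rate $1$, so $\Pp(M_n>|n|)\le4e^{-|n|}$. By the Borel--Cantelli lemma, almost surely there is $C$ with $M_n\le C+|n|$ for all $n$.

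Let $\eta=\proj(\xi)$ and $n=\lfloor\eta\rfloor$. By Proposition \ref{prop:W}\ref{it:mono}, $W^\xi(y,0)$ lies between $W^n(y,0)$ and $W^{n+1}(y,0)$, and so it is within $C+|\eta|+3|y|$ of $2\eta y$. Together with \eqref{eq:shape}, this gives
\[
\Bigl|W^\xi(y,0)+\Ll(y,0;0,T)-\Bigl(2\eta y-\frac{y^2}{T}\Bigr)\Bigr|\le C+|\eta|+4|y|,
\]
where $C$ now depends on $T$. Apply \eqref{eq:eternal} to $W^\xi$, taking $y=T\eta$ for the lower bound:
\[
T\eta^2-(4T+1)|\eta|-C\le W^\xi(0,T)\le T(|\eta|+2)^2+|\eta|+C.
\]
This proves \eqref{eq:growthT}. For \eqref{eq:growthK}, let $T>0$ exceed all times in $K$ and use $W^\xi(p)\le W^\xi(0,T)-\Ll(p;0,T)$.
\end{proof}

Exchanging two suprema in \eqref{eq:eternal} shows that
\begin{equation}\label{eq:sup}
\text{a pointwise supremum of eternal solutions lies in $\es$ if it is nowhere $+\infty$.}
\end{equation}

\begin{proposition}\label{prop:maps}
If $\varphi\in\Phi$, then $W\star\varphi\in\es$, and the supremum defining $(W\star\varphi)(p)$ is attained for every $p$. If $b\in\es$, then $b^*\in\Phi$.
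\end{proposition}

\begin{proof}
The function $\xi\mapsto\varphi(\xi)+W^\xi(p)$ is upper semicontinuous, and by \eqref{eq:growthK} it tends to $-\infty$ as $|\xi|\to\infty$. So it attains its supremum, which is therefore not $+\infty$. Now \eqref{eq:sup} gives $W\star\varphi\in\es$.

The function $b^*$ is an infimum of continuous functions, so it is upper semicontinuous. From $b^*(\xi)\le b(0,T)-W^\xi(0,T)$ and \eqref{eq:growthT} we get $\limsup_{|\xi|\to\infty}b^*(\xi)/|\xi|^2\le-T$ for every $T>0$.
\end{proof}

\section{Uniqueness of the weights}\label{sec:unique}

\begin{lemma}\label{lem:local}
Let $\psi\in\Phi$ and $c\in\R$, and let $U$ be an open neighborhood of $\xi\in\Xs$. There is a point $p\in\R^2$ such that every $\varphi\in\Phi$ with $\varphi\le\psi$ satisfies
\begin{equation}\label{eq:local}
(W\star\varphi)(p)-W^\xi(p)\le\max\Bigl\{c,\ \sup_U\varphi\Bigr\}.
\end{equation}
\end{lemma}

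\begin{proof}
Let $g$ be a $\xi$-geodesic rooted at the origin. For integers $m\ge0$, put
\[
p_m=(g(-m),-m),\qquad h_m(\zeta)=W^\zeta(p_m)-W^\xi(p_m).
\]
Each $h_m$ is continuous on $\Xs$, and $h_0\equiv0$. By Lemma \ref{lem:limit} with $b=W^\zeta$, the sequence $h_m(\zeta)$ decreases to $\inf_{\R^2}(W^\zeta-W^\xi)$. For $\zeta\ne\xi$ this infimum is $-\infty$, by Proposition \ref{prop:W}\ref{it:mono}.

We now argue as in Dini's theorem. The sets $\{\zeta\notin U:\psi(\zeta)+h_m(\zeta)\ge c\}$ are closed subsets of the compact set $\{\psi\ge c\}$. They decrease in $m$ and have empty intersection, so one of them is empty. For that $m$, take $p=p_m$. The left side of \eqref{eq:local} equals $\sup_{\Xs}(\varphi+h_m)$. Outside $U$ we have $\varphi+h_m\le\psi+h_m<c$, and on $U$ we have $\varphi+h_m\le\varphi$.
\end{proof}

\begin{proposition}\label{prop:unique}
Every $\varphi\in\Phi$ satisfies $(W\star\varphi)^*=\varphi$.
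\end{proposition}

\begin{proof}
The definitions give $(W\star\varphi)^*\ge\varphi$. Conversely, fix $\xi$ and a real number $c>\varphi(\xi)$. By upper semicontinuity, $U=\{\varphi<c\}$ is an open neighborhood of $\xi$. Lemma \ref{lem:local} with $\psi=\varphi$ gives $(W\star\varphi)^*(\xi)\le c$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:rep}, \ref{prop:maps} and \ref{prop:unique}, $\Hh:\Phi\to\es$ is a bijection with inverse $b\mapsto b^*$. It preserves $\vee$ because it is defined by a supremum. Let $\varphi_n,\varphi\in\Phi$, and put $b_n=W\star\varphi_n$ and $b=W\star\varphi$. Both topologies are determined by sequences, so it remains to show that $\varphi_n\to\varphi$ if and only if $b_n\to b$.

\medskip\noindent\textbf{Continuity of $\Hh$.}
Suppose that $\varphi_n\to\varphi$. The function $b$ is continuous, and \ref{C1}--\ref{C3} pass to subsequences. So locally uniform convergence follows once we show that $b_n(p_n)\to b(p)$ whenever $p_n\to p$.

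Fix $\xi\in\Xs$, a real $c<\varphi(\xi)$, and $\ve>0$. By continuity of $W$, there is an open $U\ni\xi$ such that $W^\zeta(p_n)>W^\xi(p)-\ve$ for all $\zeta\in U$ once $n$ is large. Then \ref{C3} gives $b_n(p_n)>c+W^\xi(p)-\ve$ for large $n$. Hence $\liminf_nb_n(p_n)\ge b(p)$. This inequality is trivial if $\varphi\equiv-\infty$.

For the upper bound, use Proposition \ref{prop:maps} to write $b_n(p_n)=\varphi_n(\xi_n)+W^{\xi_n}(p_n)$. Pass to a subsequence along which $b_n(p_n)$ tends to its upper limit and either $|\xi_n|\to\infty$ or $\xi_n$ converges to some $\xi$. In the first case, $b_n(p_n)\to-\infty$ by \ref{C1} and \eqref{eq:growthK}. In the second, \ref{C2} gives $\lim_nb_n(p_n)\le\varphi(\xi)+W^\xi(p)\le b(p)$.

\medskip\noindent\textbf{Continuity of $\Hh^{-1}$.}
Suppose that $b_n\to b$ pointwise. Then $\bar b=\sup_nb_n$ is nowhere $+\infty$, so $\bar b\in\es$ by \eqref{eq:sup}, and $\psi:=\bar b^{\,*}$ lies in $\Phi$. Since $\varphi_n=b_n^*\le\psi$ for all $n$, condition \ref{C1} holds.

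If $n_k\uparrow\infty$ and $\xi_k\to\xi$, then for every $p$,
\[
\varphi_{n_k}(\xi_k)\le b_{n_k}(p)-W^{\xi_k}(p)\longrightarrow b(p)-W^\xi(p).
\]
The infimum of the right side over $p$ is $b^*(\xi)=\varphi(\xi)$, which gives \ref{C2}.

Finally, let $U$ be an open neighborhood of $\xi$ and let $c<\varphi(\xi)$ be real. With the point $p$ that Lemma \ref{lem:local} provides for $\psi$, $c$, $U$ and $\xi$,
\[
\max\Bigl\{c,\ \sup_U\varphi_n\Bigr\}\ge b_n(p)-W^\xi(p)\longrightarrow b(p)-W^\xi(p)\ge\varphi(\xi)>c.
\]
So $\sup_U\varphi_n>c$ for all large $n$, which is \ref{C3}.
\end{proof}

\appendix
\section{Auxiliary topological facts}

\begin{lemma}\label{lem:X}
The space $\Xs$ is metrizable. A closed subset of $\Xs$ is compact if and only if $|\xi|$ is bounded on it.
\end{lemma}

\begin{proof}
List $\Xi$ as $\eta_1,\eta_2,\dots$, and put $\iota(\xi)=\proj(\xi)+\sum_{k:\,\eta_k^+\le\xi}2^{-k}$. This map is strictly increasing, and its image is $\R$ with the open intervals $(\iota(\eta_k^-),\iota(\eta_k^+))$ removed. On a closed subset of $\R$ the order topology is the Euclidean one. So $\iota$ is a homeomorphism onto a closed subset of $\R$. Both claims follow, since $|\iota-\proj|\le1$.
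\end{proof}

Let $\hypo\varphi=\{(\xi,u)\in\Xs\times[-\infty,\infty):u\le\varphi(\xi)\}$. Painlev\'e--Kuratowski convergence of $\hypo\varphi_n$ to $\hypo\varphi$ means that
\begin{enumerate}[label=(\alph*)]
\item every subsequential limit of points $z_n\in\hypo\varphi_n$ lies in $\hypo\varphi$, and
\item every open set that meets $\hypo\varphi$ meets $\hypo\varphi_n$ for all large $n$.
\end{enumerate}

\begin{lemma}\label{lem:hypo}
Condition {\normalfont(a)} is equivalent to {\normalfont\ref{C2}}, and condition {\normalfont(b)} is equivalent to {\normalfont\ref{C3}}.
\end{lemma}

\begin{proof}
Clearly \ref{C2} implies (a). If \ref{C2} fails, there is a real $c>\varphi(\xi)$ with $(\xi_k,c)\in\hypo\varphi_{n_k}$ for infinitely many $k$, and so (a) fails. The points $(\xi,-\infty)$ lie in every hypograph, so it suffices to test (b) on the open boxes $U\times(c,c')$ with $c<c'$ real. Such a box meets the hypograph of a function $f$ exactly when $\sup_Uf>c$. Thus (b) is \ref{C3}.
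\end{proof}

\end{document}
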